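# Two forms of different degrees in $(2+o(1))\,2^{d_2}$ variables

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F_1,F_2\in\mathbb Z[x_1,\dots,x_n]$ be forms of degrees $2\le d_1<d_2$. Put
$$B^*=\max_i\dim\{x\in\mathbb C^n:\nabla F_i(x)=0\},$$
and let $N(P)$ count their common zeros in $\mathbb Z^n\cap[-P,P]^n$. The expected asymptotic formula is
$$N(P)=\sigma_\infty\Big(\prod_p\sigma_p\Big)P^{n-d_1-d_2}+O(P^{n-d_1-d_2-\delta})\tag{1}$$
for some $\delta>0$, where $\sigma_\infty$ and $\sigma_p$ are the usual local densities.

### Known results

Browning and Heath-Brown [BH] proved (1) for
$$n-B^*>(d_1+2)(d_2-1)2^{d_2-1}+d_12^{d_1-1}.$$
For $d_2\ge5d_1$, Yeon [Y] improved this to
$$n-B^*>3(d_2-1)2^{d_2-1}+(d_1-1)2^{d_1}.\tag{2}$$
He also obtained improvements for all $d_2\ge d_1+2$, with thresholds no smaller than (2).

For a single form of degree $d$ with singular locus of dimension $B$, Birch [B] required $n-B>(d-1)2^d$. Diao and Wurzinger [DW] recently reduced this to $n-B>2^{d+1}-4$, for a smoothly weighted count.

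### New results

**Theorem 1.** *Formula (1) holds in each of the following cases.*

**(a)** *The degrees $2\le d_1<d_2$ are arbitrary, and*
$$n-B^*>(d_1+2)(2^{d_2}-2)+d_12^{d_1-1}.$$

**(b)** *$d_2\ge5d_1$ and*
$$n-B^*>3(2^{d_2}-2)+(d_1-1)2^{d_1}.$$

**(c)** *$d_2\ge(2+\eta)d_1$ with $\eta>0$, and*
$$n-B^*>2^{d_2+1}+C\,2^{\theta d_2},$$
*for suitable constants $C$ and $\theta<1$ depending only on $\eta$.*

**(d)** *$n-B^*>2^{d_2+1}+C\,d_2^{d_1/2}2^{d_2/2}$, for a suitable $C$ depending only on $d_1$.*

*In each case $\sigma_\infty>0$ if the system has a nonsingular real zero, and $\prod_p\sigma_p>0$ if it has a nonsingular zero over every $\mathbb Q_p$.*

Part (b) divides the leading term of (2) by $(d_2-1)/2$ throughout Yeon's range. Part (a) improves [BH] for every pair of degrees, and its threshold is below (2) whenever $d_2\ge d_1+2$. Parts (c) and (d) give a threshold for two forms that is asymptotic to the best known threshold for $F_2$ alone.

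The table gives the number that $n-B^*$ must exceed.

| $(d_1,d_2)$ | [BH] | [Y] | Theorem 1 |
|---|---|---|---|
| $(2,4)$ | 100 | at least 76 | 60 |
| $(3,4)$ | 132 | not covered | 82 |
| $(2,10)$ | 18436 | 13828 | 3070 |
| $(3,15)$ | 1146892 | 688144 | 98314 |

By [BH, Lemma 3.1], a smooth complete intersection of type $(d_1,d_2)$ in $\mathbb P^{n-1}$ can be defined by forms with $B^*\le1$. It therefore satisfies the Hasse principle if one of (a)–(d) holds with $B^*=1$. For smooth intersections of type $(2,3)$, the special methods of [BDH] ($n\ge29$) and [Mo] ($n\ge28$) remain stronger than this corollary.

### Method and credits

From [DW] we take van der Corput differencing with shifts $q_jh_j$ adapted to a factorable denominator, followed by Deligne's bound and a second moment estimate for the exceptional frequencies. The ranges for the $h_j$ go back to [BP], and the second moment argument to Jutila [J]. From [Y] we take the idea of carrying the equation $F_1=0$ through the differencing.

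These methods do not combine directly. Yeon's saving comes from equations satisfied by the shifts, and it is negligible when the $h_j$ are short. We add two ingredients.

1. Proposition 7 recovers almost all of the factor $P^{-d_1}$ from congruences modulo $q_j$ satisfied by the base point. Heath-Brown [H] used a congruence in this way; see also [Ma]. Here we use a whole system of differenced equations at each step.
2. Lemma 9 shows that, over a long range, the exceptional frequencies lie on major arcs. A bound for their measure alone does not let us exploit the second form.

We reprove what we need from the preprints [DW] and [Y].

## 2. Notation and a general criterion

Write
$$F=F_2,\quad d=d_2,\quad G=F_1,\quad m=d_1,\quad s=n-B^*,$$
$$D_0=2^d-2,\qquad E=(m-1)2^{m-1}.$$
Given an integer $0\le J\le d-3$, put
$$\ell=m2^{-J}\sum_{0\le i<m}\binom Ji,\qquad g=m-\ell,\qquad s'=s-g2^J,$$
$$D=2^d+(J-2)2^J,\qquad k_0=\max(J,m-1).$$
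For $J=0$ we have $\ell=m$, $s'=s$ and $D=D_0$.

**Theorem 2.** *The conclusions of Theorem 1 hold if there are $J$ and $0<\lambda\le D/(D+2^{J+1})$ such that:*

- **(C1)** $s'>(2+\ell/\lambda)D$;
- **(C2)** $s'>(d+\ell)2^{k_0+1}$;
- **(C3)** $(1-\lambda)s>(m+2\lambda)2^{m-1}$;
- **(C4)** *either $s>3D_0+2E$, or $\lambda\le1/10$ and $s>2D_0+5E$.*

We prove this in §§3–7 and deduce Theorem 1 in §8.

Throughout, $P$ is large and $\varepsilon>0$ is arbitrarily small. The values of $\varepsilon$ and $\delta>0$ may change between occurrences. Implied constants may depend on $F,G,\lambda,\varepsilon$. We write $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the distance to $\mathbb Z$, and $\mathbb E$ for an average. Also $e(t)=e^{2\pi it}$, $\mathbb T=\mathbb R/\mathbb Z$, $[j]=\{1,\dots,j\}$ and $\partial_h=h\cdot\nabla$. Boxes have sides parallel to the axes.

Define
$$S(\alpha,\beta)=P^{-n}\sum_{|x|\le P}e(\alpha F(x)+\beta G(x)),\qquad T(\alpha)=\int_{\mathbb T}S(\alpha,\beta)\,d\beta,$$
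so that $N(P)=P^n\int_{\mathbb T}T(\alpha)\,d\alpha$. Define the heights
$$\mathfrak h(\alpha)=\min_{q\ge1}\max(q,P^d\|q\alpha\|),\qquad \mathfrak h(\alpha,\beta)=\min_{q\ge1}\max(q,P^d\|q\alpha\|,P^m\|q\beta\|).$$
The set $\{\mathfrak h(\alpha)\le Q\}$ has measure at most $2Q^2P^{-d}$.

The *rank* $\operatorname{rk}\Phi$ of a form of degree at least 2 is the codimension of $\{\nabla\Phi=0\}$ over the algebraic closure. Both $F$ and $G$ have rank at least $s$ modulo every large prime.

We use two standard facts about dimension.

**(D1)** If $V$ is a closed affine cone and $W$ is a linear subspace, then $\operatorname{codim}V$ is at least the codimension of $V\cap W$ in $W$.

**(D2)** Give the variables positive weights. If $f_i$ has weighted degree at most $\nu_i$, and $f_i^*$ is its part of weighted degree $\nu_i$, then the common zero set of the $f_i$ has dimension at most that of the $f_i^*$.

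## 3. Standard lemmas

The *degree* of an algebraic set means the sum of the degrees of its irreducible components.

**Lemma 3.** *Let $V\subset\mathbb A^N$ be an algebraic set over $\overline{\mathbb F}_p$ of bounded degree and codimension at least $c$. Let $z\in\mathbb F_p^N$ have independent random coordinates, each taking any given value with probability at most $\mu\le 1$. Then $\Pr(z\in V)\ll\mu^c$.*

*Consequently, if $\Phi$ is a form of degree $3\le\nu\le d$ over $\mathbb F_p$, with $p>d$ and $1\le H\le p$, then*
$$\mathbb E_{|h|\le H}\,H^{-\operatorname{rk}\partial_h\Phi}\ll H^{-\operatorname{rk}\Phi}.\tag{3}$$

*Proof.* We may assume $V$ irreducible, and we induct on $N$. If $z_1$ is constant on $V$, we gain a factor $\mu$ and pass to a set of codimension at least $c-1$. Otherwise every slice with $z_1$ fixed has codimension at least $c$ in $\mathbb A^{N-1}$, and has bounded degree by Bézout's theorem.

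For (3), consider the cone $\{(x,h):\nabla\partial_h\Phi(x)=0\}$. It meets the diagonal in $\{\nabla\Phi=0\}$, so by (D1) it has dimension at most $2n-\operatorname{rk}\Phi$. Its fibre over $h$ has dimension $n-\operatorname{rk}\partial_h\Phi$. Hence $V_t=\{h:\operatorname{rk}\partial_h\Phi\le t\}$ has codimension at least $\operatorname{rk}\Phi-t$.

By semicontinuity, $\operatorname{rk}\partial_h\Phi\le t$ is a closed condition on $(\Phi,h)$ defined over $\mathbb Z$. Thus $V_t$ has bounded degree. It follows that $H^{-t}\Pr(h\in V_t)\ll H^{-\operatorname{rk}\Phi}$, and we sum over $t$. ∎

**Lemma 4.** *Let $r$ be prime. Let $f\in\mathbb Z[x]$ have degree at most $\nu$, where $2\le\nu\le d$, and let its part of degree $\nu$ have rank $t$ modulo $r$.*

*(i) We have $r^{-n}\sum_{x\bmod r}e(f(x)/r)\ll r^{-t/2}$.*

*(ii) Suppose $P\le r\le2P^2$. Let $\psi$ be a real polynomial of degree at most $d$ such that $\psi(Py)$ has bounded coefficients. Then, uniformly in $\xi\in\mathbb R^n$ and boxes $\mathcal B\subset[-P,P]^n$,*
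$$P^{-n}\sum_{x\in\mathcal B}e\big(f(x)/r+\psi(x)+\xi\cdot x\big)\ll P^\varepsilon(r^{1/2}/P)^t.$$

*Proof.* We may assume that $t\ge1$ and $r$ is large. Let $\Phi$ be the part of degree $\nu$. By Bertini's theorem, $\Phi(y_1v_1+\dots+y_tv_t)$ is a nonsingular form in $y$ for general $v_i\in\overline{\mathbb F}_r^{\,n}$. Its discriminant is therefore a nonzero polynomial of bounded degree in the $v_i$. So we can choose such $v_i$ in $\mathbb Z^n$ with bounded entries. They are necessarily linearly independent modulo $r$.

Deligne's theorem [De, Théorème 8.4] bounds a complete sum in $t$ variables by $(\nu-1)^tr^{t/2}$ when the polynomial has degree $\nu$ prime to $r$ and nonsingular leading form. Thus
$$\sum_{y\bmod r}e\Big(\big(f(x_0+{\textstyle\sum} y_iv_i)+c\cdot y\big)/r\Big)\ll r^{t/2}\tag{4}$$
for all integral $x_0,c$. Summing over cosets proves (i).

For (ii), write $1_{\mathcal B}(x)e(\psi(x))$ on $\mathbb Z^n$ as an integral of linear phases against a measure of total variation $O((\log P)^n)$. For $1_{\mathcal B}$ this is the usual bound for Dirichlet kernels. For $e(\psi)$, apply Fourier inversion to $w(y)e(\psi(Py))$, where $w$ is a fixed smooth cutoff equal to 1 on $[-1,1]^n$.

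The box is covered by $O(P^{n-t})$ disjoint sets $\{x_0+\sum y_iv_i:|y|\le CP\}$, one for each coset of $\sum\mathbb Zv_i$ that meets it. On each such set, completion and (4) bound the sum of $e(f/r)$ times any linear phase by $O(r^{t/2}(P/r+\log r)^t)$. This proves (ii). ∎

**Lemma 5** (Browning and Heath-Brown). *Suppose $1\le q\le Q\le P$, $\|q\alpha\|\le QP^{-d}$ and $1\le V\le(P/Q)^{m-1}$. Then either*
$$S(\alpha,\beta)\ll P^\varepsilon V^{-s/E},$$
*or there is an integer $1\le u\le V$ with $\|uq\beta\|\le QVP^{-m}$. In the latter case $\mathfrak h(\alpha,\beta)\le QV$.*

*Proof.* Let $\Gamma=\nabla\partial_{x_1}\cdots\partial_{x_{m-1}}G$, a multilinear function of $x_1,\dots,x_{m-1}\in\mathbb Z^n$. For $1\le Z\le P/Q$, [BH, Lemma 4.1], with $\varphi=Q/q$ and $K=P/(QZ)$, states that
$$|S(\alpha,\beta)|^{2^{m-1}}\ll Z^{-(m-1)n}(\log P)^n\mathcal M.$$
Here $\mathcal M$ counts the tuples with $|x_j|\le Z$ and $\|q\beta\Gamma_i\|\le QZ^{m-1}P^{-m}$ for all $i$. By [BH, Lemma 5.1], only $O(Z^{(m-1)n-s})$ tuples with $|x_j|\le Z$ have $\Gamma=0$.

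Take $Z^{m-1}=V/C$ for a large constant $C$; the lemma is trivial if $V<C$. If every tuple counted by $\mathcal M$ has $\Gamma=0$, the first alternative holds. Otherwise take $u=|\Gamma_i|\ne0$. ∎

## 4. Differencing on the hypersurface $G=0$

Fix $J$, and let $1\le Y\le Y_+:=P^{2^{-k_0-1}}$. Let $k$ be the largest integer at most $d-2$ with $Y^{2^k}\le P^{1/2}$. Then $k\ge k_0$. Put
$$H_j=Y^{2^{\max(j,J)}},\qquad X_j=P/H_j\qquad(1\le j\le k),$$
$$X=X_1\cdots X_k,\qquad R=P^2Y^{-2^{k+1}},\qquad L=\frac{P^d}{RX}.$$
Thus $H_j\le P^{1/2}\le X_j$ and $R\ge P$. Moreover,
$$1\le L=P^{d-k-2}Y^{2^{k+2}+(J-2)2^J}\le Y^D.\tag{5}$$
The last inequality is an equality if $k=d-2$. Otherwise $Y^{2^{k+2}}>P$, so $Y^{2^d-2^{k+2}}\ge P^{2^{d-k-2}-1}\ge P^{d-k-2}$.

**Definition.** We call $\alpha$ *$Y$-good* if
$$|rq_1\cdots q_k\alpha-a|\le2/L\tag{6}$$
for some prime $r\in(R,2R]$, some integer $a$ with $r\nmid a$, and some positive integers $q_j\le X_j$, where for $j\le J$ we require $q_j$ to be a prime exceeding $X_j/2$.

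Given the $q_j$ and vectors $h_j$, define commuting operators
$$\Delta_jf(x)=\frac{f(x+q_jh_j)-f(x)}{q_j},\qquad f_I=\Big(\prod_{i\in I}\Delta_i\Big)f.$$
If $f$ is an integral form of degree $\nu\ge|I|$, then $f_I$ is an integral form of degree $\nu$ in $x$ and the $h_i$ with $i\in I$. It vanishes if one of these $h_i$ is zero. Its degree in $x$ is at most $\nu-|I|$, and the part of that degree is $\partial_If:=(\prod_{i\in I}\partial_{h_i})f$.

The next lemma shows that, on average, the congruences $G_I\equiv0$ have at most the expected density.

**Lemma 6.** *Let $p$ be a large prime and $1\le H\le2p$. Let $\mathcal I$ be a family of $c\le s$ subsets of $[j]$, each of size less than $m$. Let $\rho(h_1,\dots,h_j)$ be the proportion of $x\bmod p$ with $G_I(x)\equiv0\pmod p$ for all $I\in\mathcal I$. Then, uniformly in the $q_i$,*
$$\mathbb E_{|h_1|,\dots,|h_j|\le H}\,\rho\ll p^{-c}+H^{-(s-c)}.$$

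*Proof.* Assume $c\ge1$ and work over $\overline{\mathbb F}_p$. Let $\Sigma$ be the set of $(x,h_1,\dots,h_j)$ at which the vectors $\nabla_xG_I$, $I\in\mathcal I$, are linearly dependent. For fixed $h_i$, the zeros $x$ outside $\Sigma$ lie on components of codimension $c$. They contribute $O(p^{-c})$ to $\rho$. By Lemma 3, it now suffices to prove $\operatorname{codim}\Sigma\ge s-c$.

Fix a nonzero vector $w=(w_I)$, and consider the cone
$$\Sigma_w=\Big\{(x,h_1,\dots,h_j):\sum_{I\in\mathcal I}w_I\nabla_xG_I=0\Big\}.$$
Choose $I$ minimal under inclusion with $w_I\ne0$. We make three reductions, none of which increases the codimension.

First restrict to $h_i=0$ for $i\notin I$, using (D1). The equations become $\nabla_xG_I=0$. Next give $x$ weight 2 and the $h_i$ weight 1, and use (D2) to replace these equations by $\nabla_x\partial_IG=0$. Finally restrict to $h_i=x$ for $i\in I$, using (D1). By Euler's identity the equations become
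$$(m-1)(m-2)\cdots(m-|I|)\,\nabla G(x)=0.$$
Since $|I|<m<p$, we conclude that $\operatorname{codim}\Sigma_w\ge s$. Letting $w$ vary over $\mathbb P^{c-1}$ gives $\operatorname{codim}\Sigma\ge s-c+1$. ∎

**Proposition 7.** *Let $\alpha$ be $Y$-good.*

*(i) If $J=0$, then $S(\alpha,\beta)\ll P^\varepsilon Y^{-s}$ uniformly in $\beta$.*

*(ii) If $s\ge2^J$ and $Y^s\ge P^\ell$, then $T(\alpha)\ll P^{-g+\varepsilon}Y^{-s'}$.*

*Proof.* Fix the data in (6). For $0\le j<J$ put
$$\mathcal I_j=\{I\subset[j]:\ 1\le m-|I|\le k-j\},\qquad c_j=|\mathcal I_j|.$$
For $J\le j\le k$ put $\mathcal I_j=\emptyset$. Define
$$U_j(h_1,\dots,h_j)=\sup_{\mathcal B,\phi}\ P^{-n}\Bigg|\sum_{\substack{x\in\mathcal B\\ G_I(x)=0\ (I\in\mathcal I_j)}}e\big(\alpha q_1\cdots q_jF_{[j]}(x)+\phi(x)\big)\Bigg|.$$
Here $\mathcal B$ runs over boxes in $[-P,P]^n$, and $\phi$ over real polynomials of degree at most $k+1-j$.

Suppose we impose on such a sum further integral equations of degree at most $k+1-j$ in $x$. The result is still bounded by $U_j$, because orthogonality moves these equations into $\phi$. Since $m\le k+1$, this shows that $|T(\alpha)|\le U_0$. If $J=0$, we also have $|S(\alpha,\beta)|\le U_0$.

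*Step 1: one differencing step.* Let $\rho_j$ be the proportion of $x\bmod q_{j+1}$ with $G_I(x)\equiv0\pmod{q_{j+1}}$ for all $I\in\mathcal I_j$. We claim that
$$U_j^2\ll\rho_j\,\mathbb E_{|h_{j+1}|\le H_{j+1}}U_{j+1}\qquad(0\le j<k).\tag{7}$$

Let $f(x)$ be the summand of one of the sums defining $U_j$, extended by zero, and write $q=q_{j+1}$. Then
$$\sum_xf(x)=\sum_x\mathbb E_{u\in[1,H_{j+1}]^n\cap\mathbb Z^n}f(x+qu).$$
The inner average vanishes unless $|x|\le2P$ and $G_I(x)\equiv0\pmod q$ for all $I\in\mathcal I_j$. There are $O(\rho_jP^n)$ such $x$. Cauchy–Schwarz gives
$$\Big|\sum_xf(x)\Big|^2\ll\rho_jP^n\,\mathbb E_{|h|\le H_{j+1}}\Big|\sum_xf(x+qh)\overline{f(x)}\Big|.$$

With $h_{j+1}=h$, the new sum is over a box. Its phase is $\alpha q_1\cdots q_{j+1}F_{[j+1]}$ plus a polynomial of degree at most $k-j$. Its equations are
$$G_I=G_{I\cup\{j+1\}}=0\qquad(I\in\mathcal I_j),$$
all of degree at most $k-j$. They include those indexed by $\mathcal I_{j+1}$, since $I\in\mathcal I_{j+1}$ implies $I\setminus\{j+1\}\in\mathcal I_j$. The other equations can be moved into $\phi$. This proves (7).

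*Step 2: cancellation.* Let $t_j$ be the rank of $\partial_{[j]}F$ modulo $r$, so that $t_0\ge s$. By (6),
$$\alpha q_1\cdots q_k=\frac ar+\vartheta,\qquad|\vartheta|\le\frac2{LR}=\frac{2P^{k-d}}{H_1\cdots H_k}.$$
We also have
$$F_{[k]}(x)=\int_{[0,1]^k}(\partial_{[k]}F)\Big(x+\sum_ju_jq_jh_j\Big)\,du.$$
Since $|q_jh_j|\le P$, the polynomial $\vartheta F_{[k]}(Py)$ has bounded coefficients. In $U_k$ there are no equations and $\deg\phi\le1$. As $d-k\ge2$, Lemma 4(ii) gives the case $j=k$ of
$$U_j\ll P^\varepsilon Y^{-2^jt_j}\qquad(J\le j\le k).\tag{8}$$
The other cases follow by descending induction from (7) and (3), because $H_{j+1}=Y^{2^{j+1}}$ for $j\ge J$. When $J=0$, this proves (i).

Put $H=Y^{2^J}$, so that $H_1=\dots=H_J=H$. Averaging (8) for $j=J$ and applying (3) $J$ times gives
$$\mathbb E\,U_J\ll P^\varepsilon H^{-s}.\tag{9}$$

*Step 3: the saving from the congruences.* For $j<J$ we have
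$$c_j\le2^{J-1}\le s/2,\qquad c_j\le\sum_{i<m}\binom Ji\le2^{J-1}\ell.$$
Hence $H^{s-c_j}\ge Y^{2^{J-1}s}\ge P^{c_j}$. Lemma 6, with $p=q_{j+1}\asymp P/H$, gives $\mathbb E\rho_j\ll(H/P)^{c_j}$.

By (7) and Cauchy–Schwarz, $(\mathbb EU_j)^2\ll(\mathbb E\rho_j)(\mathbb EU_{j+1})$. Iterating and using (9), we find
$$U_0\ll P^\varepsilon(H/P)^{g^*}Y^{-s},\qquad g^*=\sum_{j<J}2^{-j-1}c_j.\tag{10}$$

To estimate $g^*$, toss $J$ fair coins. Let $I_j$ be the set of positions of heads among the first $j$ tosses. Then $g^*$ is the expected number of $j<J$ for which $I_j\in\mathcal I_j$ and toss $j+1$ is a head.

Suppose there are at least $m$ heads in total. If one of the first $m$ heads occurs at position $j+1$, then
$$1\le m-|I_j|\le J-j\le k-j,$$
so that $j$ is counted. Therefore $g^*\ge m\Pr(\text{at least }m\text{ heads})=g$. Since $H\le P$, part (ii) follows from (10). ∎

## 5. Good frequencies

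The first lemma uses the second moment argument of [J] and [DW].

**Lemma 8.** *The $\alpha\in\mathbb T$ that are not $Y$-good form a set of measure $O(P^{-d+\varepsilon}Y^{2D})$.*

*Proof.* Let $\mathcal Q$ be the set of products $rq_1\cdots q_k$ of primes $r\in(R,2R]$ and $q_j\in(X_j/2,X_j]$. Its elements are at most $2RX$, and $\sum_{q\in\mathcal Q}\varphi(q)\gg(RX)^2P^{-\varepsilon}$.

Let $Z(\alpha)$ count the reduced fractions $a/q$ with $q\in\mathcal Q$ and $|\alpha-a/q|\le P^{-d}$. If $Z(\alpha)>0$, then $\alpha$ is $Y$-good. The mean of $Z$ is $\gg(RX)^2P^{-d-\varepsilon}$.

The Ramanujan sum of modulus $q$ at $t$ has absolute value at most $\gcd(q,t)$. So for $t\ne0$,
$$|\widehat Z(t)|\ll\min(P^{-d},|t|^{-1})\sum_{q\le2RX}\gcd(q,t)\ll RX|t|^\varepsilon\min(P^{-d},|t|^{-1}).$$
By Parseval, the variance of $Z$ is $O((RX)^2P^{-d+\varepsilon})$. By Chebyshev's inequality, $\{Z=0\}$ has measure
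$$\ll P^{d+\varepsilon}(RX)^{-2}=P^{-d+\varepsilon}L^2.$$
Now apply (5). ∎

**Lemma 9.** *Fix $0<\varepsilon<1$. Suppose that $Y^{D+2^{J+1}}\le P$ and $\mathfrak h(\alpha)\ge Y^DP^\varepsilon$. Then $\alpha$ is $Y$-good, once $P$ is large.*

*Proof.* Since $D+2^{J+1}\ge2^d$, we have $Y\le Y_+$ and $k=d-2\ge J+1$. Also $L=Y^D\le X_{J+1}$.

Fix a prime $r\in(R,2R]$. Choose any primes $q_j\in(X_j/2,X_j]$ for $j\ne J+1$, and put $\xi=r\alpha\prod_{j\ne J+1}q_j$. Divide $\mathbb T$ into $\lceil L/2\rceil\le L$ equal arcs. One arc contains $u\xi$ for more than $X_{J+1}/L\ge1$ integers $0\le u\le X_{J+1}$. Subtracting the least of these integers from the others gives at least $X_{J+1}/(2L)$ values $1\le q_{J+1}\le X_{J+1}$ with $\|q_{J+1}\xi\|\le2/L$.

Now vary the other $q_j$ and use the divisor bound. We obtain
$$\gg XL^{-1}P^{-\varepsilon/2}\tag{11}$$
distinct products $M=q_1\cdots q_k\le X$ for which (6) holds with some integer $a$.

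Suppose $\alpha$ is not $Y$-good. Then $r\mid a$ in every case, so all these $M$ satisfy
$$\|M\alpha\|\le\frac2{LR}=2XP^{-d}.$$
Each gives a nonzero point of norm at most $2X$ in the lattice
$$\{(M,\,P^d(M\alpha-b)):M,b\in\mathbb Z\}.$$
This lattice has determinant $P^d$, and its nonzero vectors have norm at least $\mathfrak h(\alpha)$. The number of such points is therefore
$$\ll\frac X{\mathfrak h(\alpha)}+\frac{X^2}{P^d}\le\frac XL\Big(P^{-\varepsilon}+\frac1R\Big).$$
Since $R\ge P$, this contradicts (11). ∎

**Corollary 10.** *If $Q=\mathfrak h(\alpha)\le P^{1-2^{1-d}}$, then*
$$S(\alpha,\beta)\ll P^\varepsilon Q^{-s/D_0}.\tag{12}$$
*If $W=\mathfrak h(\alpha,\beta)\le P^{1/2}$, then*
$$S(\alpha,\beta)\ll P^\varepsilon W^{-\kappa},\qquad\kappa=\frac s{D_0+E}.\tag{13}$$

*Proof.* For (12) we may assume $Q\ge P^\varepsilon$. Apply Lemma 9 and Proposition 7(i) with $J=0$ and $Y^{D_0}=QP^{-\varepsilon}$.

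For (13), note that $Q=\mathfrak h(\alpha)\le W$, so (12) applies. We also have $S\ll P^\varepsilon(W/Q)^{-s/E}$. This is trivial if $W<2Q$, and otherwise follows from Lemma 5 with $V=W/(2Q)$. The geometric mean of the two bounds, with weights proportional to $D_0$ and $E$, is (13). ∎

## 6. The major arcs

From now on assume the hypotheses of Theorem 2. Either alternative in (C4) gives $s\ge2(D_0+E)+3$. In particular,
$$s>10,\qquad\kappa>2+6/s.\tag{14}$$
For $\gcd(a,b,q)=1$ and $\gamma\in\mathbb R^2$, put
$$S_q(a,b)=q^{-n}\sum_{x\bmod q}e\Big(\frac{aF(x)+bG(x)}q\Big),\qquad K(\gamma)=\int_{[-1,1]^n}e(\gamma_1F(y)+\gamma_2G(y))\,dy.$$
Splitting into residue classes and comparing sums with integrals, as in [B, Lemma 5.1], gives
$$S\Big(\frac aq+\frac{\gamma_1}{P^d},\frac bq+\frac{\gamma_2}{P^m}\Big)=S_q(a,b)K(\gamma)+O\Big(\frac{q(1+|\gamma|)}P\Big).\tag{15}$$

Take $\gamma=0$ and let $P$ be a large fixed power of $2q$. The point in (15) then has height $q$. Alternatively, take $q=1$ and $|\gamma|\ge1$, and let $P$ be a large fixed power of $2|\gamma|$. The point then has height $|\gamma|$. Thus (13) gives
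$$S_q(a,b)\ll q^{-\kappa+\varepsilon},\qquad K(\gamma)\ll(1+|\gamma|)^{-\kappa+\varepsilon}.\tag{16}$$

We also have $S_{p^t}(a,b)\ll p^{-s/2}$ for all $t\ge1$. To see this, assume $p$ is large. The leading form of $aF+bG$ modulo $p$ is $aF$ or $bG$, and has rank at least $s$. For $t=1$, apply Lemma 4(i). For $t\ge2$, averaging over shifts by multiples of $p^{t-1}$ shows that only those $x$ with $a\nabla F(x)+b\nabla G(x)\equiv0\pmod p$ contribute. Their proportion is $O(p^{-s})$, by (D2) and Lemma 3.

The function $A(q)=\sum_{a,b\bmod q,\ \gcd(a,b,q)=1}|S_q(a,b)|$ is multiplicative. For $1\le t\le s/5$ we have
$$A(p^t)\ll p^{2t-s/2}\le p^{-s/10}.$$
For $t>s/5$, (14) and (16) give $A(p^t)\ll p^{-6t/s}$. Hence $\sum_{t\ge1}p^{\delta t}A(p^t)\ll p^{-1-\delta}$ for small $\delta>0$. Consequently
$$\sum_qq^\delta A(q)<\infty,\qquad\int_{\mathbb R^2}(1+|\gamma|)^\delta|K(\gamma)|\,d\gamma<\infty.\tag{17}$$

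So the singular series $\sum_q\sum_{a,b}S_q(a,b)=\prod_p\sigma_p$ and the singular integral $\int K=\sigma_\infty$ converge absolutely.

A nonsingular $p$-adic zero gives $\sigma_p>0$ by Hensel's lemma. Since $K$ is integrable, the image of Lebesgue measure on $[-1,1]^n$ under $(F,G)$ has a continuous density, whose value at 0 is $\sigma_\infty$. A nonsingular real zero can be scaled into $(-1,1)^n$, and the implicit function theorem then gives $\sigma_\infty>0$. This proves the positivity assertions.

Let $\mathfrak M(W)=\{(\alpha,\beta)\in\mathbb T^2:\mathfrak h(\alpha,\beta)\le W\}$.

**Lemma 11.** *Fix $0<\omega\le1/5$. If $\mathfrak X$ is measurable and $\mathfrak M(P^\omega)\subset\mathfrak X\subset\mathfrak M(P^{1/5})$, then*
$$\int_{\mathfrak X}S=P^{-d-m}\Big(\sigma_\infty\prod_p\sigma_p+O(P^{-\delta})\Big).$$

*Proof.* For $W\le P^{1/5}$, the set $\mathfrak M(W)$ is the disjoint union of the rectangles in (15) given by $q\le W$ and $|\gamma|\le W/q$. It has measure $O(W^3P^{-d-m})$, and on it the error in (15) is $O(W/P)$. The total error on $\mathfrak X$ is therefore $O(P^{-d-m-1/5})$.

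The set $\mathfrak X$ includes all points with $q\le P^{\omega/2}$ and $|\gamma|\le P^{\omega/2}$. By (17), extending the main term to all $q$ and $\gamma$ costs $O(P^{-d-m-\delta})$. ∎

## 7. Proof of Theorem 2

### The range $\mathfrak h(\alpha)>P^\lambda$

Put $Y_-=P^{(\lambda-\varepsilon)/D}$. By Lemma 9, every $\alpha$ in this range is $Y_-$-good. Condition (C1) gives $s\ge2^J$ and $Y_-^s\ge P^\ell$ when $\varepsilon$ is small. Thus Proposition 7(ii) applies for all $Y_-\le Y\le Y_+$.

Choose $O(\log P)$ values of $Y$ increasing from $Y_-$ to $Y_+$, with successive ratios at most 2. Each $\alpha$ is either $Y_+$-good, or good for one value and not for the next. Proposition 7(ii) and Lemma 8, with $s'>2D$, give
$$\int_{\mathfrak h(\alpha)>P^\lambda}|T(\alpha)|\,d\alpha\ll P^{-g+\varepsilon}\Big(Y_+^{-s'}+P^{-d}Y_-^{2D-s'}\Big).$$
By (C2) and (C1) respectively, both terms in brackets are $O(P^{-d-\ell-\delta})$. Since $g+\ell=m$,
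$$\int_{\mathfrak h(\alpha)>P^\lambda}|T(\alpha)|\,d\alpha\ll P^{-d-m-\delta}.\tag{18}$$

### The range $\mathfrak h(\alpha)\le P^\lambda$

Put $\mathfrak A=\{\alpha:\mathfrak h(\alpha)\le P^\lambda\}\times\mathbb T$ and $W=P^{1/5}$. Lemma 11 applies to $\mathfrak A\cap\mathfrak M(W)$ with $\omega=\min(\lambda,1/5)$, and gives the main term. It remains to bound the integral over $\mathfrak A\setminus\mathfrak M(W)$.

Fix $\alpha$ with $Q=\mathfrak h(\alpha)\le P^\lambda$, and a $q$ attaining this height. Since
$$\lambda\le1-\frac{2^{J+1}}{2^d+J2^J}\le1-2^{1-d},$$
the bound (12) applies. If $(\alpha,\beta)\notin\mathfrak M(W)$ and $Q\le W$, the first alternative of Lemma 5 also holds with $V=W/Q$. Thus, off $\mathfrak M(W)$,
$$S(\alpha,\beta)\ll P^\varepsilon V_0^{-s/E},\qquad V_0=\max(Q^{E/D_0},W/Q).$$

For $V_0\le V\le(P/Q)^{m-1}$, Lemma 5 gives $S\ll P^\varepsilon V^{-s/E}$ outside a set of $\beta$ of measure at most $2QV^2P^{-m}$. Since $s>2E$, a dyadic decomposition in $V$ gives
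$$\int_{\beta:\,(\alpha,\beta)\notin\mathfrak M(W)}|S|\,d\beta\ll P^\varepsilon\Big(QP^{-m}V_0^{2-s/E}+(P/Q)^{-s/2^{m-1}}\Big).$$
If the range for $V$ is empty, the second term alone is a valid bound. Integrating over dyadic ranges of $Q$, we get
$$\int_{\mathfrak A\setminus\mathfrak M(W)}|S|\ll P^{-d-m+\varepsilon}\max_{1\le Q\le P^\lambda}\Big(Q^3V_0^{2-s/E}+Q^2P^m(P/Q)^{-s/2^{m-1}}\Big).$$

The second term in the maximum is $O(P^{-\delta})$ by (C3). For the first, note that $V_0\ge W^{E/(D_0+E)}$, and use (C4).

- If $s>3D_0+2E$, then $Q\le V_0^{D_0/E}$ bounds it by $V_0^{(3D_0+2E-s)/E}\ll P^{-\delta}$.
- If $\lambda\le1/10$ and $s>5E$, then $Q\le W/Q\le V_0$ bounds it by $V_0^{5-s/E}\ll P^{-\delta}$.

Together with (18) and Lemma 11, this proves (1). ∎

## 8. Proof of Theorem 1

**(a)** Take $J=0$ and $\lambda=D_0/(D_0+2^{m-1})$. This is admissible because $2^{m-1}\ge2$. Both (C1) and (C3) reduce to the hypothesis
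$$s>(m+2)D_0+m2^{m-1}.$$
The first alternative of (C4) follows from $(m-1)D_0\ge(m-1)2^m=2E$.

For (C2) it suffices that $(m+2)D_0\ge(d+m)2^m$. When $d=m+1$, this says $3\cdot2^m\ge2m+4$, which is true. Increasing $d$ by one increases the left side by more than $2^m$.

**(b)** Take $J=3m-1$ and $\lambda=9/10$. Then $k_0=J\le d-3$ and $2^J\le2^{d-2m-1}$. In particular $D\ge16\cdot2^{J+1}$, so $\lambda$ is admissible. The hypothesis is the first alternative of (C4), and it implies $s>2.9\cdot2^d$.

For $m=2$ we have $\ell=3/8$. In general $\binom J{i-1}\le\frac12\binom Ji$ for $i<m$, so
$$\ell\le m2^{1-J}\binom J{m-1}=m2^{1-3m}\binom{3m-1}m=:u_m.$$
Here $u_3=21/32$, and
$$\frac{u_{m+1}}{u_m}=\frac{3(3m+1)(3m+2)}{16m(2m+1)}<1\qquad(m\ge3).$$
Thus $\ell\le21/32$ for $m\ge3$. It follows that
$$\frac{g2^J+(2+\ell/\lambda)D}{2^d}\le\begin{cases}\dfrac2{32}+\dfrac{29}{12}\cdot\dfrac{35}{32}<2.9,&m=2,\\[2ex]\dfrac3{128}+\dfrac{131}{48}\cdot\dfrac{134}{128}<2.9,&m\ge3.\end{cases}$$
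This proves (C1), and hence $s'>2^{d+1}$. Since $d\ge10$,
$$(d+\ell)2^{k_0+1}\le(d+1)2^{3d/5}\le2^{d+1},$$
which gives (C2). Finally $s>2^{5m+1}>10(m+2)2^{m-1}$ gives (C3).

**(c) and (d).** By enlarging $C$ and using (a), we may assume that $d$ is large in terms of $\eta$ in (c), and in terms of $m$ in (d). Take $\lambda=1/10$.

Suppose $m\le J\le d-3$ and $J2^J\le2^d$. Then $\lambda$ is admissible, and (C1)–(C4) all hold provided that
$$s>2^{d+1}+C_0\,(d\,2^J+\ell\,2^d),\tag{19}$$
where $C_0$ is an absolute constant. Both choices of $J$ below meet these conditions for large $d$.

For (c), fix $\nu$ with $2/(2+\eta)<\nu<1$, and take $J=\lceil\nu d\rceil$. Then $m\le(\frac12-c)J$ for some $c=c(\eta)>0$. Hoeffding's inequality gives $\ell\le m\exp(-2c^2J)$. Hence $d2^J+\ell2^d\ll_\eta2^{\theta d}$ for some $\theta=\theta(\eta)<1$.

For (d), take $J=\lceil d/2+(m/2-1)\log_2d\rceil$. Then $\ell\ll_md^{m-1}2^{-J}$, so $d2^J+\ell2^d\ll_md^{m/2}2^{d/2}$.

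In both cases the hypothesis implies (19) when $C$ is large enough. ∎

## References

[B] B. J. Birch, *Forms in many variables*, Proc. Roy. Soc. Ser. A 265 (1962), 245–263.

[BDH] T. D. Browning, R. Dietmann and D. R. Heath-Brown, *Rational points on intersections of cubic and quadric hypersurfaces*, J. Inst. Math. Jussieu 14 (2015).

[BH] T. D. Browning and D. R. Heath-Brown, *Forms in many variables and differing degrees*, J. Eur. Math. Soc. 19 (2017), 357–394.

[BP] T. D. Browning and S. Prendiville, *Improvements in Birch's theorem on forms in many variables*, J. Reine Angew. Math. 731 (2017).

[De] P. Deligne, *La conjecture de Weil. I*, Publ. Math. IHÉS 43 (1974), 273–307.

[DW] Y. Diao and L. Wurzinger, *Forms and polynomial covers in many variables*, arXiv:2611.33114.

[H] D. R. Heath-Brown, *The density of rational points on non-singular hypersurfaces*, Proc. Indian Acad. Sci. Math. Sci. 104 (1994).

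[J] M. Jutila, *A variant of the circle method*, in: Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge Univ. Press, 1997.

[Ma] O. Marmon, *Diophantine equations in moderately many variables*, arXiv:1607.01588.

[Mo] E. A. Molla, *Rational points on intersections of cubic and quadric hypersurfaces in 28 variables*, arXiv:2612.04433.

[Y] K. Yeon, *On two forms in many variables of different degrees*, arXiv:2609.17864.
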